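\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\IER}{\mathrm{IER}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\oJ}{\bar{J}}
\newcommand{\ur}{\underline{r}}
\newcommand{\method}{\texttt{OnlineSCI}}

\title{Online selective conformal inference:\\ a short proof and a sharper convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humbert, Gazin, Heller and Roquain \cite{HGHR} introduced \method, a version of adaptive conformal inference that updates its threshold only at selected times. Their main theorem is a high-probability convergence rate for the threshold and the instantaneous error rate, which allows arbitrary selection rules and scores learned online. We give a short, self-contained proof. The random selection times and the learning error are both absorbed into one moving average. The excess of the threshold error over this average satisfies a one-step exponential drift inequality, and Markov's inequality concludes. The argument also improves the rate: with step sizes of order $j^{-\beta}$ and linearly many selections, the stochastic term is $(\log t)^{1/2}t^{-\beta/2}$.
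\end{abstract}

\section{Introduction}

\subsection{Background}

In online uncertainty quantification, pairs $(X_t,Y_t)$ arrive one at a time, and a prediction set for $Y_t$ must be built from $X_t$ and the past. Adaptive conformal inference (ACI) \cite{GC} controls the size of this set through a threshold, which is raised after an error and lowered otherwise. Two guarantees are of interest:
\begin{enumerate}
\item \textit{Cumulative:} on any data sequence, the proportion of errors is eventually at most a target level $\alpha$, up to a vanishing term.
\item \textit{Instantaneous:} on a well-behaved random sequence, the error probability at time $t$ approaches $\alpha$.
\end{enumerate}
The first comes from a telescoping sum. With decaying step sizes, ACI is a Robbins--Monro algorithm and the second holds too \cite{ABB}.

\subsection{Selection effect}

When prediction sets are reported only at some times, both guarantees should refer to those times. The \method\ procedure of \cite{HGHR} achieves this by freezing both the threshold and the step size between selections. It covers selective regression, classification with abstention and online testing.

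Two features complicate the instantaneous guarantee. First, the algorithm runs on a random clock, the number of selections, which may depend on the threshold itself. Second, the scores are re-estimated as data arrive, which biases the updates. The main theorem of \cite{HGHR} (Theorem~3.2 there) gives a high-probability rate in the presence of both.

\subsection{Related work and main contributions}

The proof in \cite{HGHR} is the only one we know of. It starts from a pathwise bound, obtained by locating the last time the instantaneous error rate crosses $\alpha$ and treating four cases with generalized inverses of a limiting error function. The noise sums in that bound are controlled by a martingale inequality from \cite{BDR}, and the result is simplified using asymptotics of power sums. Our proof needs none of these steps.

The method we use is the exponential drift argument of Hajek \cite{Hajek}. Law, Walton and Yang \cite{LWY} brought it to stochastic approximation, for deterministic steps and a drift that does not vanish near the target. Other exponential bounds for stochastic approximation appear in \cite{FM,CMZ,PRS}, and in \cite{CKW} for recursive quantile estimation. Comparing the iterates with a noiseless recursion is also classical: see \cite{Tsitsiklis} for asynchronous updates and \cite{Qiao} for an ACI-type method. For ACI with a fixed score and no selection, Gui, Barber and Ma \cite{GBM} show that the error fluctuates on the scale of the square root of the step size. Our proofs use no result from these works or from \cite{HGHR}. What we add is the choice of process to which Hajek's argument is applied.

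We obtain the following.
\begin{itemize}
\item[(i)] \textit{A short proof.} We prove the in-probability rate of \cite{HGHR} using only $e^u\le 1+u+u^2$ for $|u|\le1$, Markov's inequality and a union bound. The two regimes of the theorem are treated together.
\item[(ii)] \textit{A sharper rate.} The same proof replaces the term $(\log t)^{1/2}t^{1/2-\beta}+t^{\beta-1}$ of the first regime by $(\log t)^{1/2}t^{-\beta/2}$.
\item[(iii)] \textit{The exact range of a constant.} The first regime involves a constant $c'$ on which the statement in \cite{HGHR} leaves a constraint implicit. We identify the values for which the statement is true, and give a counterexample for the others.
\end{itemize}

The procedure is recalled in \S~\ref{sec:prelim} and the theorem is stated in \S~\ref{sec:rates}. Its complete proof occupies \S~\ref{sec:general} and \S~\ref{sec:proofmain}. Point (iii) and the companion in-expectation rate are in \S~\ref{sec:compl}, which is not needed for the main theorem.

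\section{Preliminaries}\label{sec:prelim}

We work in the framework of \cite{HGHR} and record only what the proofs use.

\subsection{Setting}

Let $\F_t$ be generated by an initial sample and the first $t$ pairs $(X_s,Y_s)$, whose joint distribution is arbitrary. At time $t$, the procedure holds an $\F_{t-1}$-measurable threshold $q_t$. From $q_t$, $X_t$ and the past, it computes a selection indicator $S_t\in\{0,1\}$ and a prediction set $\mathcal C_t$. Once $Y_t$ is revealed, it incurs an $\F_t$-measurable error $\err_t\in[0,1]$, for instance $\ind{Y_t\notin\mathcal C_t}$.

The selection and prediction rules are subject to one condition. There is $B>0$ such that, at a threshold $q_t\ge B$, either nothing is selected or $\mathcal C_t$ is the whole outcome space. Thus
\begin{equation}\label{eq:B}
S_t\,\err_t=0\quad\text{whenever } q_t\ge B.
\end{equation}

\subsection{Error rate}

The \textit{instantaneous error rate} is the expected error given the past and given that a selection occurs:
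\[
\IER_t:=\frac{\E[S_t\,\err_t\mid\F_{t-1}]}{\E[S_t\mid\F_{t-1}]},\qquad\text{with } 0/0:=0.
\]

\subsection{OnlineSCI}

Fix a level $\alpha\in(0,1)$, a starting point $q_1\in[0,B]$ and positive nonincreasing step sizes $(\gamma_j)_{j\ge1}$. The \method\ thresholds are given by
\begin{equation}\label{eq:rec}
q_{t+1}=q_t+\gamma_{J(t)}S_t(R_t-\alpha),\qquad R_t:=\err_t\vee\ind{q_t<0},\qquad J(t):=1+\sum_{s<t}S_s.
\end{equation}
In particular, the $j$-th selection uses the step size $\gamma_j$.

\section{Convergence rates}\label{sec:rates}

Constants may depend on everything except $t$. The symbols $\lesssim$ and $\asymp$ denote comparisons up to such constants for large $t$, and $u_t\ll v_t$ means $u_t/v_t\to0$.

\subsection{Benchmark IER function}

The error rate is compared with a deterministic function of the threshold.

\begin{assumption}\label{ass}
The function $\Pi^0:[0,B]\to[0,1]$ is nonincreasing. There is $q^0_\alpha\in(0,B)$ such that $\Pi^0(q^0_\alpha)=\alpha$ and $\Pi^0$ has a negative derivative at $q^0_\alpha$.
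\end{assumption}

This is Assumption~1 of \cite{HGHR} without its requirement of continuous differentiability near $q^0_\alpha$. The learning error and the quantity to be bounded are, respectively,
\[
D_t:=|\IER_t-\Pi^0(q_t)|\,\ind{q_t\in[0,B]},\qquad \mathcal E_t:=|\IER_t-\alpha|+|q_t-q^0_\alpha|.
\]
Note that $D_t$ is $\F_{t-1}$-measurable and lies in $[0,1]$.

\subsection{Main result}

Let $\uJ(t)\le t$ and $\oJ(t)$ be nondecreasing deterministic integer sequences, and put
\[
\omega(t):=1-\P\big(\uJ(t)\le J(t)\le\oJ(t)\big).
\]
Let $(\bar D_t)$ be a deterministic, eventually nonincreasing sequence tending to zero. Let $(\eta_t)$ be nonincreasing with $1/t\le\eta_t\le1$. We suppose that, for some $C_1>0$,
\begin{equation}\label{eq:Dcond}
\P(D_t>C_1\bar D_t)\le\frac{6\eta_t}{\pi^2t^2},\qquad t\ge1.
\end{equation}
Given integers $k(t)<t$, we write $\Delta(t):=\uJ(t+1)-\oJ(k(t))$.

\begin{theorem}[In-probability rate; Theorem~3.2 of \cite{HGHR}]\label{th:main}
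Let $\gamma_j=cj^{-\beta}$ with $c>0$ and $\beta\in(1/2,1)$, and suppose that Assumption~\ref{ass} and \eqref{eq:Dcond} hold. There exist $T_0$ and $C_0$ such that, for all $t\ge T_0$,
\begin{equation}\label{eq:main}
\P\big(\mathcal E_t\le C_0(\rho_t+\bar D_{k(t)})\big)\ge1-3\eta_{k(t)}-\omega(k(t))-\omega(t+1)
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] $\rho_t=(\log t)^{1/2}t^{1/2-\beta}+t^{\beta-1}$, where $\uJ(t)\sim\ur t$, $\oJ(t)=t$ and $k(t)=\lfloor c't/2\rfloor$, with $\ur,c'\in(0,1)$ and $c'<2\ur$.
\item[(ii)] $\rho_t=(\log t)^{1/2}\Delta(t)^{1/2}\oJ(t)^{-\beta}+\Delta(t)^{-1}\oJ(t)^{\beta}$, where $k(t)\to\infty$, $\Delta(t)\to\infty$, and
\begin{gather*}
\uJ(t+1)\sim\uJ(k(t))\sim\oJ(t+1)\sim\oJ(k(t)),\\
\Delta(t)\sim\oJ(t+1)-\uJ(k(t)),\qquad \oJ(t)^\beta\ll\Delta(t)\ll\oJ(t).
\end{gather*}
\end{itemize}
Moreover, in both cases there is $\kappa>0$ such that \eqref{eq:main} holds with $\rho_t$ replaced by the smaller rate
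\[
\rho^*_t:=(\log t)^{1/2}\oJ(t)^{-\beta/2}+\exp\big(-\kappa\,\Delta(t)\oJ(t)^{-\beta}\big).
\]
\end{theorem}

Theorem~\ref{th:main} is proved in \S~\ref{sec:proofmain} from the non-asymptotic bound of \S~\ref{sec:general}. The idea is as follows. At a selected time, the mean update pulls the threshold toward $q^0_\alpha$ at a linear rate, up to the bias $D_t$. We let a moving average $w_t$ of the $D_s$ follow the same dynamics, with the same random steps and no noise. When $w_t$ is subtracted from the rescaled threshold error, the bias cancels. The difference has a negative drift whenever it is positive, whatever the selection rule, so it has a small upper tail.

\begin{remark}[The constant $c'$]
The statement in \cite{HGHR} asks only that $c'\in(0,1)$, but its proof takes $\Delta(t)\sim c't/2$, that is, $c'=\ur$. Theorem~\ref{th:main} covers this value and every other one for which $\Delta(t)$ is of order $t$. For $c'\ge2\ur$, Proposition~\ref{prop:cprime} shows that \eqref{eq:main} is false in general. It also shows that \eqref{eq:main} remains true if $\bar D_{\lfloor t/2\rfloor}\lesssim\bar D_t$, as for the rates $(\log t)^{\nu_0}t^{-\nu}$ in the applications of \cite{HGHR}.
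\end{remark}

\begin{remark}[Choosing $\beta$]
In case (i), $\rho^*_t\asymp(\log t)^{1/2}t^{-\beta/2}$. By \cite{GBM}, the exponent $\beta/2$ cannot be improved, even without selection or learning. With linearly many selections, the cumulative bound of \cite[Theorem~2.1]{HGHR} exceeds $\alpha$ by a term of order $t^{\beta-1}$. The choice $\beta=2/3$ therefore makes both terms of order $t^{-1/3}$ up to a logarithm, whereas the choice $\beta=3/4$ recommended in \cite{HGHR} gives $t^{-1/4}$.
\end{remark}

\begin{remark}[Informative selection]
Suppose that the bounds on $J(t)$ and $D_t$ are available only on an event $\Omega$. Intersecting the events discarded in \S~\ref{sec:proofmain} with $\Omega$ gives \eqref{eq:main} with the extra term $-\P(\Omega^c)$ on the right. Taking $\Omega=\{\sup_{s\ge T_0}q_s\le\bar q\}$ gives the variant for informative selection rules \cite[Theorem~3.4]{HGHR}.
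\end{remark}

\section{Discussion}

The proof separates the two sources of error. The learning error and the random clock enter only through the pathwise average $w_t$, while the noise is controlled by an inequality that holds for every selection rule. As a result, the number of selections need not concentrate. An upper bound on $J(k(t))$ and a lower bound on $J(t+1)$ suffice, and in case (i) the former is automatic. The proof of the rate $\rho_t^*$ also does not use $\beta>1/2$, so this rate holds for all $\beta\in(0,1)$.

We have kept the benchmark $\Pi^0$ fixed, as in the main theorem of \cite{HGHR}. It would be interesting to see which rates the same envelope gives for a benchmark that moves with time.

\appendix

\section{General approximation result}\label{sec:general}

In this section, Assumption~\ref{ass} holds and $(\gamma_j)$ is any positive nonincreasing sequence. We write $x_t:=q_t-q^0_\alpha$, $\sigma_t:=\operatorname{sign}(x_t)$ and $M:=B+\gamma_1$. The first lemma restates the assumptions as a drift condition.

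\begin{lemma}\label{lem:drift}
We have $|x_t|\le M$ for all $t$. There are constants $a\in(0,1/M]$ and $b>0$ such that, almost surely,
\begin{align}
\E[S_t\sigma_t(R_t-\alpha)\mid\F_{t-1}]&\le(D_t-a|x_t|)\,\E[S_t\mid\F_{t-1}],\label{eq:drift}\\
|\IER_t-\alpha|&\le D_t+b|x_t|.\label{eq:ier}
\end{align}
\end{lemma}

\begin{proof}
A step of \eqref{eq:rec} has size at most $\gamma_1$. It is nonnegative if $q_t<0$, and nonpositive if $q_t>B$ by \eqref{eq:B}. Hence $q_t\in[-\gamma_1,B+\gamma_1]$ and $|x_t|\le M$.

Extend $\Pi^0$ by $1$ on $(-\infty,0)$ and by $0$ on $(B,\infty)$, so that it remains nonincreasing. By Assumption~\ref{ass}, there are $\varepsilon\in(0,q^0_\alpha\wedge(B-q^0_\alpha))$ and $a_0,b_0>0$ such that
\[
a_0\le\frac{\alpha-\Pi^0(q)}{q-q^0_\alpha}\le b_0\qquad\text{for } 0<|q-q^0_\alpha|\le\varepsilon .
\]
In particular $a_0\varepsilon\le1$. By monotonicity, this quotient is at least $a:=a_0\varepsilon/M$ for $0<|q-q^0_\alpha|\le M$.

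Set $p_t:=\IER_t$ if $q_t\in[0,B]$, and $p_t:=\Pi^0(q_t)$ otherwise. In both cases $\E[S_tR_t\mid\F_{t-1}]=p_t\,\E[S_t\mid\F_{t-1}]$ and $|p_t-\Pi^0(q_t)|=D_t$. Thus $\sigma_t(p_t-\alpha)\le D_t-a|x_t|$, which gives \eqref{eq:drift}.

Finally, let $b:=b_0\vee(1/\varepsilon)$. Then \eqref{eq:ier} follows from the triangle inequality if $|x_t|\le\varepsilon$, and from $b|x_t|\ge1$ otherwise.
\end{proof}

\begin{proposition}[In-probability bound]\label{prop:bound}
For all integers $m,t\ge1$ and all $\eta\in(0,1)$, with probability at least $1-\eta$,
\begin{equation}\label{eq:bound}
a|x_t|\le\exp\Big(-a\sum_{j=m}^{J(t)-1}\gamma_j\Big)+\max_{s<t:\,J(s)\ge m}D_s+4\sqrt{a\gamma_m\log(2t/\eta)},
\end{equation}
where an empty sum or maximum equals $0$.
\end{proposition}

\begin{proof}
\textit{The envelope.} Let $h:=a\gamma_m\le1$ and $h_s:=a\gamma_{J(s)}S_s\ind{J(s)\ge m}\in[0,h]$. Define
\[
w_1:=1,\qquad w_{s+1}:=(1-h_s)w_s+h_sD_s,\qquad U_s:=a|x_s|-w_s.
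\]
Then $w_s$ is $\F_{s-1}$-measurable and lies in $[0,1]$. By induction,
\[
w_t\le\prod_{s<t}(1-h_s)+\max_{s<t:\,J(s)\ge m}D_s .
\]
The product equals $\prod_{j=m}^{J(t)-1}(1-a\gamma_j)$, so $w_t$ is at most the sum of the first two terms on the right of \eqref{eq:bound}. It remains to show that
\[
\P(U_t>2z)\le\eta,\qquad\text{where } z:=2\sqrt{h\log(2t/\eta)}\ge h .
\]
Since $U_t\le aM\le1$, we may assume that $z\le1$.

\textit{One step.} Put $\lambda:=z/(4h)$ and $V_s:=e^{\lambda(U_s-z)}$. We claim that
\begin{equation}\label{eq:onestep}
\E[V_{s+1}\mid\F_{s-1}]\le V_s+2 .
\end{equation}
If $J(s)<m$, then $w_{s+1}=1$, so $U_{s+1}\le0$ and $V_{s+1}\le1$. Suppose now that $J(s)\ge m$. Then $ax_{s+1}=ax_s+h_s(R_s-\alpha)$, and the increment $\xi_s:=U_{s+1}-U_s$ satisfies $|\xi_s|\le2h_s$. In particular $|\lambda\xi_s|\le1/2$. If $U_s<z$, this gives $V_{s+1}\le e^{1/2}<2$. If $U_s\ge z$, then $a|x_s|\ge h$, so the step does not cross $q^0_\alpha$ and
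\[
\xi_s=h_s\big(\sigma_s(R_s-\alpha)-D_s+w_s\big).
\]
By \eqref{eq:drift}, the bias $D_s$ cancels:
\[
\E[\xi_s\mid\F_{s-1}]\le(w_s-a|x_s|)\,\E[h_s\mid\F_{s-1}]\le-z\,\E[h_s\mid\F_{s-1}].
\]
Since $\xi_s^2\le4hh_s$ and $e^u\le1+u+u^2$ for $|u|\le1$, we obtain
\[
\E[e^{\lambda\xi_s}\mid\F_{s-1}]\le1+\lambda(4\lambda h-z)\,\E[h_s\mid\F_{s-1}]=1 .
\]
Hence $\E[V_{s+1}\mid\F_{s-1}]\le V_s$ in this last case. The three cases are $\F_{s-1}$-measurable events, so \eqref{eq:onestep} is proved.

\textit{Conclusion.} As $V_1\le1$, \eqref{eq:onestep} gives $\E V_t\le2t$. By Markov's inequality,
\[
\P(U_t>2z)=\P(V_t>e^{\lambda z})\le2t\,e^{-z^2/(4h)}=\eta.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

Write $k=k(t)$, $\Delta=\Delta(t)$ and $N=\oJ(t)$, and let $t$ be large. In both cases of the theorem, $k$ and $\Delta$ tend to infinity, and
\begin{equation}\label{eq:regime}
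\oJ(k)\asymp\uJ(t+1)\asymp N,\qquad \Delta\gg N^\beta,\qquad \rho_t\asymp(\log t)^{1/2}\Delta^{1/2}N^{-\beta}+N^\beta/\Delta .
\end{equation}
Indeed, in case (i) we have $N=t$ and $\Delta\sim(\ur-c'/2)t$, and in case (ii) we have $\oJ(k)\le N\le\oJ(t+1)$.

Apply Proposition~\ref{prop:bound} with $m=\oJ(k)+1$ and $\eta=1/t\le\eta_k$. Discard also the events
\[
\{J(k)>\oJ(k)\},\qquad\{J(t+1)<\uJ(t+1)\},\qquad\{D_s>C_1\bar D_s\text{ for some }s\ge k\}.
\]
Their probabilities are at most $\omega(k)$, $\omega(t+1)$ and, by \eqref{eq:Dcond}, $\eta_k$. The remaining event has probability at least $1-2\eta_k-\omega(k)-\omega(t+1)$. On it, we bound the three terms of \eqref{eq:bound} in turn.
\begin{itemize}
\item Since $J(t)\ge\uJ(t+1)-1$, we have $\sum_{j=m}^{J(t)-1}\gamma_j\ge(\Delta-2)\gamma_{\uJ(t+1)}\gtrsim\Delta N^{-\beta}$.
\item Since $J(s)\ge m$ forces $s>k$, the maximum is at most $C_1\bar D_k$. So is $D_t$.
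\item We have $\gamma_m\log(2t/\eta)\lesssim N^{-\beta}\log t$.
\end{itemize}
With \eqref{eq:ier}, this gives, for some $\kappa>0$,
\[
\mathcal E_t\le D_t+(1+b)|x_t|\lesssim\rho^*_t+\bar D_k .
\]
Finally, $\rho^*_t\lesssim\rho_t$ by \eqref{eq:regime}, because $N^{-\beta/2}\le\Delta^{1/2}N^{-\beta}$ and $e^{-u}\le1/u$ for $u>0$. \qed

\section{Complementary results}\label{sec:compl}

\subsection{The range of $c'$ in case (i)}

\begin{proposition}\label{prop:cprime}
Consider case (i) of Theorem~\ref{th:main}, but with $2\ur\le c'<1$.
\begin{itemize}
\item[(a)] If $\bar D_{\lfloor t/2\rfloor}\lesssim\bar D_t$, the conclusions of the theorem hold, with $\rho_t^*=(\log t)^{1/2}t^{-\beta/2}$.
\item[(b)] Without this condition, \eqref{eq:main} can fail, even for iid data.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Run the proof of \S~\ref{sec:proofmain} with $k':=\lfloor\ur t/2\rfloor$ in place of $k$. Iterating the condition gives $\bar D_{k'}\lesssim\bar D_t\le\bar D_{k(t)}$. The first discarded event is empty, since $J(k')\le k'$. The third has probability $O(\eta_{k'}/t)$ by \eqref{eq:Dcond}. This is $o(1/t)$ if $\eta_t\to0$, and otherwise $\eta_t$ is bounded away from zero. Either way, it is at most $\eta_{k(t)}$ for large $t$, as is $\eta=1/t$.

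(b) We let the bias drop abruptly just before long periods with almost no selection. Take $B=1$, $\alpha=1/2$, $\Pi^0(q)=1-q$, $\eta_t=1/t$ and $\err_t=\ind{Y_t\notin\mathcal C_t}$. Let all the $X_t$ and $Y_t$ be independent and uniform on $[0,1]$. For $n\ge3$, put
\[
t_n:=2^{n!},\qquad d_n:=1/n!,\qquad u_n:=\lceil2(t_n+1)/c'\rceil ,
\]
so that $k(u_n)>t_n$. Let $\bar D_t:=d_n$ for the smallest $n\ge3$ with $t\le t_n$. Let $\mathcal C_t=[0,(q_t-\bar D_t)_+]$ if $q_t<1$, and $\mathcal C_t=[0,1]$ otherwise. Let $S_t=\ind{X_t\le t^{-2}}$ if $t$ lies in one of the intervals $(t_n,u_n]$, and $S_t=1$ otherwise.

Then $D_t\le\bar D_t$, so \eqref{eq:Dcond} holds. The number $L(t)$ of times $s<t$ outside these intervals satisfies $\liminf L(t)/t=c'/2\ge\ur$. Hence $\uJ(t):=L(t)\wedge\lfloor\ur t\rfloor\sim\ur t$, and $\omega\equiv0$.

To locate $q_{t_n+1}$, we use a second benchmark, equal to $1-(q-d_n)_+$ on $[0,1)$ and to $0$ at $q=1$. It takes the value $\alpha$ at $1/2+d_n$, and its learning error vanishes for $t_{n-1}<s\le t_n$. For every $n$, the proof of Lemma~\ref{lem:drift} allows $\varepsilon=1/4$ and $a=1/(4M)$. Apply Proposition~\ref{prop:bound} to this benchmark with $t=t_n+1$, $m=t_n/2$ and $\eta=1/t_n$. For large $n$ the maximum in \eqref{eq:bound} is zero, because $J(s)\ge m$ forces $s>t_{n-1}$. Since $J(t_n+1)\sim t_n$, we get, with probability at least $1-1/t_n$,
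\[
|q_{t_n+1}-1/2-d_n|\lesssim(\log t_n)^{1/2}t_n^{-\beta/2}\ll d_n .
\]
With probability at least $1-1/t_n$, there is no selection in $(t_n,u_n]$, and then $q_{u_n}=q_{t_n+1}$. Thus $\mathcal E_{u_n}\ge d_n/2$ with probability tending to one. On the other hand, $\rho_{u_n}+\bar D_{k(u_n)}\le\rho_{u_n}+d_{n+1}\ll d_n$. Along $t=u_n$, the left side of \eqref{eq:main} therefore tends to $0$ for every $C_0$, while the right side tends to $1$.
\end{proof}

\subsection{In-expectation rate}

For completeness, we derive from Lemma~\ref{lem:drift} the companion result \cite[Theorem~3.3]{HGHR}. The method here is not new: it is the second-moment induction of \cite{Chung}, conditioned on the selections as in \cite{HGHR}. The bound in \cite{HGHR} follows from \eqref{eq:L2}, from which it differs by a factor $k(t)^\beta\ge1$ and an additional nonnegative term on the right, and an indicator on the left.

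\begin{theorem}[In-expectation rate]
Let $\gamma_j=cj^{-\beta}$ with $\beta\in(0,1)$, and let Assumption~\ref{ass} hold. Suppose that each $S_t$ is independent of $\F_{t-1}$, that $\uJ(t)\to\infty$, and that $\E D_t\le\widetilde D_t$ for an eventually nonincreasing sequence $(\widetilde D_t)$. Then
\begin{equation}\label{eq:L2}
\big(\E|\IER_t-\alpha|\big)^2+\E x_t^2\lesssim\omega(t)+\uJ(t)^{-\beta}\Big(1+\sum_{s<t}\widetilde D_s\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $v_s$ and $e_s$ be the conditional expectations of $x_s^2$ and $D_s$ given $S_1,\dots,S_{s-1}$. By independence, conditioning on $S_s$ as well does not change them. So $v_{s+1}=v_s$ on $\{S_s=0\}$. On $\{S_s=1\}$, squaring \eqref{eq:rec} and using \eqref{eq:drift} gives, with $j=J(s)$,
\[
v_{s+1}\le(1-2a\gamma_j)v_s+\gamma_j^2+2M\gamma_je_s .
\]
Since $1-\gamma_{j+1}/\gamma_j\le\beta/j\ll\gamma_j$, there is $j_0$ such that $2a\gamma_j\le1$ and $(1-a\gamma_j)\gamma_j\le\gamma_{j+1}$ for $j\ge j_0$. We claim that
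\[
v_s\le\gamma_{J(s)}K_s,\qquad\text{where } K_s:=\frac1a+\frac{M^2}{\gamma_{j_0}}+4M\sum_{i<s}e_i .
\]
This is clear while $J(s)\le j_0$, and it is preserved when $S_s=0$. When $S_s=1$ and $j\ge j_0$, the bounds $1\le aK_s$ and $\gamma_j\le2\gamma_{j+1}$ give
\[
v_{s+1}\le(1-a\gamma_j)\gamma_jK_s+4M\gamma_{j+1}e_s\le\gamma_{j+1}K_{s+1},
\]
which proves the claim. Hence $\E x_t^2\le M^2\omega(t)+\gamma_{\uJ(t)}\E K_t$.

By \eqref{eq:ier}, $(\E|\IER_t-\alpha|)^2\le2(\E D_t)^2+2b^2\,\E x_t^2$. For large $t$ we have $(\E D_t)^2\le\widetilde D_t\le(2/t)\sum_{s<t}\widetilde D_s$ and $1/t\le\uJ(t)^{-\beta}$, and \eqref{eq:L2} follows.
\end{proof}

\end{document}
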